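\documentclass[aps,prb,eqsecnum,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}{\eta_{\rm fl}}

\begin{document}

\title{Spectral Rigidity of Embedded Ensembles at Finite Filling:\\
Saturation and Loss of Ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the level number variance and the spectral rigidity of a single
member of the embedded ensemble with a mean field and a weak two--body
interaction, for $m$ Fermions in $l$ levels at finite filling. The growth rate
of both observables with $l$ is obtained for every exponentially small energy
window and every exponentially small coupling. Both observables saturate. This
proves, at weak coupling, a conjecture of Prakash and Pandey. At half filling
and without interaction, the number variance is Poissonian for interval lengths
up to $(4/e)^l$, grows more slowly up to $(2e/\pi)^l$, and then remains at
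$(4/\pi)^{2l}$. The largest deviation of the staircase function from its smooth
part is $(4/\pi)^l$. The ensemble average is Poissonian on all these scales, so
that ergodicity breaks down at a sharply defined length. An interaction of
strength $\kappa$ raises the saturation value to $N\kappa$, with $N$ the
dimension of Hilbert space, once this is the larger number.
\end{abstract}

\pacs{02.50.Ey, 05.45.Mt, 21.10.-k, 24.60.Lz}
\keywords{Random matrix theory, Embedded ensembles, Ergodicity}
\maketitle

\section{Introduction}
\label{intro}

The application of Random Matrix Theory (RMT) to many--body spectra rests on two
assumptions. The first is that it does not matter that real Hamiltonians consist
of one-- and two--body terms. The second is ergodicity: The running average over
one spectrum should agree with the average over the ensemble. Guhr,
M\"uller--Groeling and Weidenm\"uller discuss both in their review \cite{GMW}.
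To examine the first, they turn to the embedded ensembles, ask for their spectral
fluctuations, and record the lack of an analytical answer (Sec.~IV\,C\,1 of
Ref.~\cite{GMW}).

The present paper answers this question for the long--range two--level
observables $\Sigma^2(L)$ and $\Delta_3(L)$ of the ensemble with a mean field and
a weak two--body force. We work at finite filling, where $N$ many--body levels
are generated by only a power of $\ln N$ random variables. We treat a single
realization rather than the ensemble average. It turns out that the two differ
by an exponentially large factor.

The mechanism is simple. Both observables are time averages of
$|{\rm tr}\,e^{itH}|^2$, taken up to times of the order of the inverse width of
the energy window. For independent particles, the mean value of this quantity is
due to rare times at which the single--particle phases partly realign. A given
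spectrum must be followed for an exponentially long time before such an event
occurs. Wide energy windows do not reach these times, and the spectrum is then
far stiffer than a Poisson spectrum. The interaction suppresses the effect beyond
the time $1/\kappa$.

Earlier work is surveyed in Sec.~\ref{hist}. In Sec.~\ref{res}, we define the
model and state the results. The free system is analyzed in Sec.~\ref{free}, and
the interaction is added in Sec.~\ref{weak}. The proofs are completed in
Sec.~\ref{proofs}. Section~\ref{sum} contains a summary and lists what remains
open.

\section{Historical survey}
\label{hist}

The two--body random ensemble was introduced in Ref.~\cite{FW}, and the $k$--body
embedded ensembles in Ref.~\cite{MF}. The early numerical evidence is collected
in Ref.~\cite{Bro81}. Benet, Rupp and Weidenm\"uller \cite{BRW} studied the
fluctuations analytically at fixed particle number. Their expansion was examined
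critically by Srednicki \cite{Sre}. It is known that the smooth level density of
these ensembles varies from one member to the next \cite{FHMS,ABRW}. That kind of
non--ergodicity is removed when each spectrum is unfolded individually. The kind
found below survives individual unfolding.

The work closest to ours is that of Prakash and Pandey \cite{PP}. For two
non--interacting particles, they calculated the ensemble--averaged number
variance and found that it saturates, as it does in dynamical systems
\cite{Ber85}. They conjectured that interacting embedded ensembles saturate, too.
For many free particles, the ensemble--averaged form factor was obtained in
Ref.~\cite{LVG}. Poisson statistics in windows containing a bounded number of
levels is known for the related signed sums of the number partitioning problem
\cite{NPP}.

More recently, attention has turned to the form factor of one given spectrum. For
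free Fermions, its distribution over an infinite time interval was studied by
Campos Venuti {\it et al.} \cite{COH} and, at fixed particle number, by Martin,
Majumdar and Foini \cite{MMF}. The latter authors find that its logarithm is
typically of order $\sqrt l$, while the logarithm of its mean is of order $l$.
They also observe numerically that interactions remove this anomaly. Like them,
we represent the trace as a coefficient of a polynomial in independent phases.
The number variance, however, is governed by the large deviations reached within
a finite time, and these are not described by the typical law. That a finite
sample cuts off large deviations is the central idea of Derrida's random energy
model \cite{Der}. Cao and Kurchan \cite{CK} have applied it to time records in
quantum dynamics. We are not aware of an earlier determination of $\Sigma^2$ or
$\Delta_3$ for a single spectrum of an embedded ensemble at finite filling.

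\section{Spectral fluctuations of the embedded ensemble}
\label{res}

We define the ensemble in Sec.~\ref{model} and the observables in
Sec.~\ref{obs}. The results are stated in Sec.~\ref{thms} and illustrated in
Sec.~\ref{half}. A bar denotes the ensemble average and angular brackets the
spectral average. The letters $C$ and $c$ stand for positive constants which do
not depend on $l$ and may change from line to line.

\subsection{The model}
\label{model}

We place $m$ Fermions in $l$ levels and take $l\to\infty$ with
$m/l\to f\in(0,1/2]$. The Hilbert space has dimension $N=\binom{l}{m}$, and
$l^{-1}\ln N\to h=-f\ln f-(1-f)\ln(1-f)$. The Hamiltonian is
\begin{equation}
H=\sum_{j=1}^l \ve_j n_j+\kappa V ,\qquad
V=\sum_{j<k,\ j'<k'}V_{jk,j'k'}\,c_j^\dagger c_k^\dagger c_{k'}c_{j'} .
\label{H}
\end{equation}
We assume that $-l^{-1}\ln\kappa\to\gamma\in(0,\infty)$, or else that $\kappa=0$,
in which case we put $\gamma=\infty$. The random variables obey two conditions.

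(i) {\it Mean field.} Given all other single--particle energies, each $\ve_j$ has
a probability density whose total variation is at most $v$, with
$1\le v\le l^{C_0}$ for some constant $C_0$. With probability tending to one,
$\max_j|\ve_j|\le l^{C_0}$.

(ii) {\it Interaction.} The operator $V$ is Hermitean and independent of the
$\ve_j$. The diagonal elements $J_{jk}=V_{jk,jk}$ are independent standard
Gaussian variables, and are independent of the remaining elements. With
probability tending to one, all elements have modulus at most $2l$.

These conditions hold for the ensembles EGOE(1+2) and EGUE(1+2), in which the
one--body and the two--body matrix are drawn independently from a Gaussian
ensemble with Dyson index $\beta=1$ or $2$. By rotation invariance, we may use
the eigenbasis of the one--body matrix, and (ii) follows. To check (i), we list
the eigenvalues in random order. The conditional density of $\ve_j$ is
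proportional to $|u(x)|$, where
\begin{equation}
u(x)=e^{-\beta l x^2/4}\prod_{k\ne j}(x-\ve_k)^\beta .
\end{equation}
In the variable $y=\sqrt{\beta l/2}\,x$, this is a combination of the first
$\beta l$ oscillator wave functions, each of which is bounded by one. Projecting
onto these functions gives $\sup|u|\le\beta l\int|u|\,dy$. The density is
therefore at most $Cl^{3/2}$. It is log--concave on each of the $l$ intervals
bounded by its zeros, so that $v=Cl^{5/2}$ is admissible. Independent Gaussian or
uniform $\ve_j$ satisfy (i) as well.

\subsection{Spectral observables}
\label{obs}

Let $\eta(E)$ count the eigenvalues of $H$ up to $E$, and let
$Z(t)={\rm tr}\,e^{itH}$. We separate each staircase function from its own smooth
part, $\eta=\xi+\fl$, where $\xi(-\infty)=0$ and
\begin{equation}
\xi'(E)=\frac1{2\pi}\int Z(t)\,\chi(t/T_0)\,e^{-itE}\,dt .
\label{smooth}
\end{equation}
Here, $\chi$ is smooth and even, takes values in $[0,1]$, equals one on $[-1,1]$
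and vanishes outside $[-2,2]$. The results do not depend on $T_0$ as long as
$T_0/v\to\infty$ and $\ln T_0=o(l)$. For the Gaussian ensembles one may take
$T_0=l^3$.

The many--body level density of these ensembles has a width of order $\sqrt l$.
We accordingly define the spectral average by
$\langle F\rangle=l^{-1/2}\int F(E)\,dE$. To an energy window of width $\delta$
we assign the length $L=N\delta/\sqrt l$, and we assume
\begin{equation}
-l^{-1}\ln\delta\to\tau\in(0,\infty) ,\qquad\text{so that}\qquad
l^{-1}\ln L\to h-\tau .
\end{equation}
The window is thus exponentially narrower than the smoothing width $1/T_0$. The
number variance and the spectral rigidity of the given spectrum are
\begin{eqnarray}
\Sigma^2(L)&=&\big\langle(\fl(E+\delta)-\fl(E))^2\big\rangle ,\nonumber\\
\Delta_3(L)&=&\Big\langle\min_{c_0,c_1}\frac1\delta\int_E^{E+\delta}
(\fl(E')-c_0-c_1E')^2\,dE'\Big\rangle .
\end{eqnarray}
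We write $Q$ for either of them. Plancherel's theorem yields
\begin{equation}
Q=\frac1{2\pi\sqrt l}\int|Z(t)|^2\,(1-\chi(t/T_0))^2\,
\frac{G(t\delta/2)}{t^2}\,dt .
\label{Q}
\end{equation}
For $\Sigma^2$, the kernel is $G(y)=4\sin^2y$. For $\Delta_3$, it is Berry's
function \cite{Ber85} $G(y)=1-j_0(y)^2-3j_0'(y)^2$ with $j_0(y)=\sin y/y$. We
need two properties of these kernels. First, $0\le G(y)\le C\min(y^2,1)$.
Second, the set
\begin{equation}
{\cal T}(T)=\{t\in[T,2T]:\ G(t\delta/2)\ge1/2\}
\label{calT}
\end{equation}
has measure at least $T/2$ when $T\delta$ is large.

Replacing $|Z|^2(1-\chi)^2$ by $N$ in Eq.~(\ref{Q}) gives the Poisson values,
$Q_P=L$ and $Q_P=L/15$, respectively. Hence,
\begin{equation}
\frac{Q}{Q_P}=\int w_\delta(t)\,(1-\chi(t/T_0))^2\,\frac{|Z(t)|^2}{N}\,dt ,
\qquad w_\delta(t)\le C\min\Big(\delta,\frac1{\delta t^2}\Big) ,
\label{ratio}
\end{equation}
where $w_\delta$ is the probability density proportional to $G(t\delta/2)/t^2$.

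\subsection{Results}
\label{thms}

For $p\ge1$ we introduce
\begin{equation}
\mu_p(r)=\int_0^{2\pi}|1+re^{i\theta}|^p\,\frac{d\theta}{2\pi} ,\qquad
\lambda(p)=\min_{0<r\le1}\big[\ln\mu_p(r)-pf\ln r\big] ,\qquad
\tau_p=p\lambda'(p)-\lambda(p) .
\label{lambda}
\end{equation}
It is shown in Sec.~\ref{mom} that $\tau_p$ is positive, continuous and
non--decreasing in $p$, and that
\begin{equation}
\lambda(2)=h ,\qquad \tau_2=2f+\ln(1-f) .
\label{tau2}
\end{equation}
The exponent of the free system is
\begin{equation}
\sigma_0(\tau)=\min_{1\le p\le2}\Big[\frac{2(\lambda(p)+\tau)}p-2\tau\Big]=
\begin{cases}
h-\tau & \text{for }\tau\ge\tau_2 ,\\
2\lambda'(p)-2\tau_p & \text{for }\tau=\tau_p ,\ 1\le p\le2 ,\\
2\lambda(1) & \text{for }\tau\le\tau_1 .
\end{cases}
\label{sigma0}
\end{equation}
The second form follows because the square bracket has the derivative
$2(\tau_p-\tau)/p^2$. In particular, $\sigma_0(\tau)<h-\tau$ for $\tau<\tau_2$.

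\medskip\noindent{\bf Theorem 1.} {\it Let $Q$ be $\Sigma^2(L)$ or $\Delta_3(L)$.

(a) For all $\tau\in(0,\infty)$ and $\gamma\in(0,\infty]$, we have, in
probability,
\begin{equation}
\frac1l\ln Q\ \longrightarrow\ \sigma(\tau,\gamma)
=\max\big\{\sigma_0(\tau),\ h-\max(\tau,\gamma)\big\} .
\label{main}
\end{equation}

(b) If $\tau>\min(\tau_2,\gamma)$ and $\tau\ne\gamma$, then $Q/Q_P\to1$ in
probability.

(c) If $\kappa=0$, then $\overline Q/Q_P\to1$ for every $\tau>0$.}

\medskip\noindent{\bf Theorem 2.} {\it If $\kappa=0$, then
$l^{-1}\ln\sup_E|\fl(E)|\to\lambda(1)$ in probability.}

\medskip
Three consequences are worth stating.

(i) {\it Saturation.} For $\tau\le\min(\tau_1,\gamma)$, the exponent equals
$\max\{2\lambda(1),h-\gamma\}$ and does not depend on $L$. This is the saturation
conjectured in Ref.~\cite{PP}, here on the exponential scale and at weak
coupling. It is not produced by the smoothing (\ref{smooth}). That cutoff alone
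would allow $Q$ to grow to $Ne^{-o(l)}$, as part (c) shows.

(ii) {\it Ergodicity.} For $\tau<\min(\tau_2,\gamma)$, the ratio $Q/Q_P$ is
exponentially small. The range in part (b) is therefore sharp. For $\kappa=0$,
spectral average and ensemble average agree if $\tau>\tau_2$, and differ
exponentially if $\tau<\tau_2$.

(iii) {\it Short range.} A full random matrix added to a Poisson spectrum induces
RMT fluctuations when its elements reach the mean level spacing \cite{GMW}. This
criterion does not carry over to a two--body force. For $\gamma<h$, the coupling
exceeds the mean level spacing by the factor $e^{(h-\gamma)l+o(l)}$, and yet
$\Sigma^2(L)/L\to1$ for fixed $L$.

\subsection{Half filling}
\label{half}

For $f=1/2$, the minimum in Eq.~(\ref{lambda}) lies at $r=1$, and
\begin{equation}
\lambda(p)=\ln\frac{\Gamma(p+1)}{\Gamma(p/2+1)^2} ,\qquad
\lambda(1)=\ln\frac4\pi ,\qquad \tau_1=\ln\pi-1 ,\qquad \tau_2=1-\ln2 .
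\end{equation}
Up to factors $e^{o(l)}$, the three regimes of the free system are as follows.
\begin{center}
\begin{tabular}{ll}
\hline\hline
interval length & number variance\\
\hline
$L<(4/e)^l\simeq N^{0.557}$ & $L$\\
$(4/e)^l<L<(2e/\pi)^l$ & sublinear, see Eq.~(\ref{sigma0})\\
$L>(2e/\pi)^l\simeq N^{0.791}\qquad$ & $(4/\pi)^{2l}\simeq N^{0.697}$\\
\hline\hline
\end{tabular}
\end{center}
The staircase function deviates from its smooth part by at most
$(4/\pi)^l\simeq N^{0.349}$, and this bound is attained. Uncorrelated levels
would give $N^{1/2}$. With interaction, the saturation value is
$\max\{(4/\pi)^{2l},N\kappa\}$. It retains its free value as long as
$\kappa<(8/\pi^2)^l$.

\section{The free system}
\label{free}

For $\kappa=0$, we have $Z(t)=Z_0(t\ve)$, where $\ve=(\ve_1,\ldots,\ve_l)$ and
\begin{equation}
Z_0(\theta)=\sum_{|S|=m}e^{i\theta_S} ,\qquad \theta_S=\sum_{j\in S}\theta_j .
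\end{equation}
This function lives on the $l$--dimensional torus. We denote the uniform average
over the torus by $[F]$ and the associated norms by $\|F\|_p$. The moments of
$Z_0$ are calculated in Sec.~\ref{mom}, and its peaks are isolated in
Sec.~\ref{peaks}. In Sec.~\ref{equi}, we determine how long the line $t\ve$ needs
to find them.

\subsection{Moments}
\label{mom}

\noindent{\bf Lemma 1.} {\it The minimum in Eq.~(\ref{lambda}) is attained at a
unique point $r_p$. The function $\lambda$ is convex and continuously
differentiable on $[1,\infty)$, we have $\tau_p>0$, Eq.~(\ref{tau2}) holds, and
$l^{-1}\ln\|Z_0\|_p^p\to\lambda(p)$.}

\medskip
{\it Proof.} Put $z=re^{i\theta}$ and $\nu=z/(1+z)$. Let $(\cdot)_p$ be the
average over $\theta$ with the weight $|1+z|^p/\mu_p(r)$. For $r<1$,
\begin{equation}
r\partial_r\ln\mu_p=p\,({\rm Re}\,\nu)_p ,\qquad
(r\partial_r)^2\ln\mu_p=p^2\big((|\nu|^2)_p-({\rm Re}\,\nu)_p^2\big)>0 .
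\end{equation}
The second relation follows by integrating
$((r\partial_r)^2+\partial_\theta^2)|1+z|^p=p^2|\nu|^2|1+z|^p$ over $\theta$. By
dominated convergence, the first relation holds for all $r>0$, with a continuous
right hand side. Thus, $({\rm Re}\,\nu)_p$ increases strictly from $0$ to $1/2$
as $r$ goes from $0$ to $1$. It takes the value $f$ at a unique point $r_p$,
which is the minimizer and depends continuously on $p$. Consequently,
$\lambda'(p)=(\ln|1+z|)_p-f\ln r_p$ exists and is continuous. Inserting this into
Eq.~(\ref{lambda}), we find that $\tau_p$ is the relative entropy of the weight
with respect to the uniform distribution. It is therefore positive. For $p=2$, we
have $\mu_2=1+r^2$, $r_2^2=f/(1-f)$ and $(\ln|1+z|)_2=f$, which gives
Eq.~(\ref{tau2}).

Let $e_{n,j}$ be the coefficient of $z^j$ in $\prod_{k\le n}(1+ze^{i\theta_k})$,
so that $Z_0=e_{l,m}$. Cauchy's formula, rotation invariance and Minkowski's
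inequality imply, for every $r>0$,
\begin{equation}
\|e_{n,j}\|_p\,r^j\le\mu_p(r)^{n/p}\le\sum_{k=0}^n\|e_{n,k}\|_p\,r^k .
\label{sandwich}
\end{equation}
The left inequality at $r=r_p$ is the required upper bound.

For the lower bound, fix a small $a>0$ and take $r=r_p$ in the right inequality.
Apply the left inequality at $r_pe^{\pm s}$ with small $s$, and use
$r\partial_r\ln\mu_p=pf$. This shows that the terms with $|k-fn|>an$ are
exponentially small compared to $\mu_p(r_p)^{n/p}$. Hence there is a $k$ with
\begin{equation}
|k-fn|\le an ,\qquad \|e_{n,k}\|_p\,r_p^k\ge\frac{\mu_p(r_p)^{n/p}}{2(n+1)} .
\end{equation}
Next, $e_{n+1,j}=e_{n,j}+e^{i\theta_{n+1}}e_{n,j-1}$. Taking a Fourier
coefficient in $\theta_{n+1}$ does not increase the norm. It follows that
$\|e_{l,m}\|_p\ge\|e_{n,k}\|_p$ whenever $0\le m-k\le l-n$. For large $l$, this
condition is met by $n=\lfloor(1-2a/f)l\rfloor$. Letting $a\to0$ proves the
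limit. Finally, $\lambda$ is convex as a limit of logarithms of moments. $\Box$

\subsection{A majorant and the peaks}
\label{peaks}

Fix $p\ge1$ and put $r=\min(r_p,1-1/l)$. We define
\begin{equation}
M(\theta)=r^{-m}\int_0^{2\pi}\prod_{j=1}^l|1+re^{i(\theta_j+\phi)}|\,
\frac{d\phi}{2\pi} .
\end{equation}
Minkowski's inequality gives $\|M\|_p^p\le e^{l\lambda(p)+o(l)}$. Since
$|z/(1+z)|\le l$ on the circle $|z|=r$, we also have, for every set $A$ of
levels,
\begin{equation}
\Big|\frac{\partial\ln M}{\partial\theta_j}\Big|\le l ,\qquad
\Big|\sum_{|S|=m,\ S\supset A}e^{i\theta_S}\Big|\le l^{|A|}M(\theta) .
\label{major}
\end{equation}
The second bound is Cauchy's formula for the generating polynomial multiplied by
$\prod_{j\in A}ze^{i\theta_j}/(1+ze^{i\theta_j})$. It contains $|Z_0|\le M$ and
$|\partial Z_0/\partial\theta_j|\le lM$ as special cases.

We now fix a small $a>0$, put $K=\lceil e^{al}\rceil$, and divide the torus into
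$K^l$ equal cubic cells. On each cell, we define the constant
\begin{equation}
Y=\inf_{\rm cell}\ \max\{|Z_0|-M/K,\ 0\} .
\label{Y}
\end{equation}
Let ${\cal A}$ be the union of the cells on which
$|l^{-1}\ln Y-\lambda'(p)|<a$, and let $1_{\cal A}$ be its indicator.

\medskip\noindent{\bf Lemma 2.} {\it For $1<p<3$ and large $l$, we have
$[Y^p1_{\cal A}]=(1-o(1))\|Z_0\|_p^p$ and $[1_{\cal A}]\ge e^{-l(\tau_p+3a)}$.}

\medskip
{\it Proof.} By Eq.~(\ref{major}), $M$ varies by at most a factor of two on a
cell, and $|Z_0|-Cl^2M/K\le Y\le|Z_0|$. Lemma~1 shows that
$\|M\|_p\le e^{o(l)}\|Z_0\|_p$. Therefore, $\|Y\|_p=(1-o(1))\|Z_0\|_p$. We now
use the standard tilting argument of large deviation theory. For small $s>0$, the
two parts of the complement of ${\cal A}$ contribute to $[Y^p]$ at most
\begin{equation}
e^{\mp sl\lambda'(p)-sal}\,\|Z_0\|_{p\pm s}^{p\pm s}
=\exp\big(l\,[\lambda(p\pm s)\mp s\lambda'(p)-sa+o(1)]\big) .
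\end{equation}
This is exponentially smaller than $e^{l\lambda(p)}$, which proves the first
claim. The second follows from $Y^p\le e^{pl(\lambda'(p)+a)}$ on ${\cal A}$.
$\Box$

\subsection{Equidistribution of the phases}
\label{equi}

Let $\varrho$ be the density of $\ve_j$ conditioned on all other
single--particle energies. Comparing a Riemann sum with the integral shows that
$t\ve_j$ mod $2\pi$ has a density between $1\pm2\pi v/|t|$ relative to the
uniform distribution. The law of the $j$--th phase, given the preceding ones, is
a mixture of such laws. For $F\ge0$ and $|t|\ge2\pi v$, we conclude that
\begin{equation}
(1-2\pi v/|t|)^l\,[F]\le\overline{F(t\ve)}\le(1+2\pi v/|t|)^l\,[F] .
\label{onetime}
\end{equation}
The upper factor is $e^{o(l)}$ for $|t|\ge T_0$. Both factors are $1+o(1)$ for
$|t|\ge l^2v$. For a single realization, we need a statement about two times.

\medskip\noindent{\bf Lemma 3.} {\it Let $F$ be constant on cells, with
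$0\le F\le b$. Let $w$ be a probability density supported in $|t|\ge K^{10}$. If
$K^{16}\,b\,\sup w/[F]\to0$, then $\int w(t)F(t\ve)\,dt\,/\,[F]\to1$ in
probability.}

\medskip
{\it Proof.} We call a pair $(t,t')$ resonant if $|kt+k't'|<K^{10}$ for some
integers $(k,k')\ne(0,0)$ with $|k|,|k'|\le K^3$. For fixed $|t|\ge K^{10}$, the
resonant $t'$ have measure at most $CK^{16}$.

Consider a pair which is not resonant. We use the Erd\H{o}s--Tur\'an--Koksma
inequality \cite{DT}: For a probability measure on the two--dimensional torus,
the mass of a rectangle differs from its normalized area by at most $C$ times
$1/R$ plus $C$ times the sum of the moduli of the Fourier coefficients with
$0<\max(|k|,|k'|)\le R$. We apply it with $R=K^3$ to the conditional law of
$(t\ve_j,t'\ve_j)$. The Fourier transform of $\varrho$ at frequency $s$ is
bounded by $v/|s|$. The error is therefore at most
$C(K^{-3}+vK^{-4})\le CK^{-3}$. Each of the $K^2$ squares of the grid then has
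probability $K^{-2}(1+O(1/K))$. Conditioning successively on $j=1,\ldots,l$, we
obtain
\begin{equation}
\overline{F(t\ve)F(t'\ve)}=(1+O(l/K))\,[F]^2 .
\end{equation}
For a resonant pair, Eq.~(\ref{onetime}) bounds the same average by $2b[F]$.

The integral in question thus has the mean $(1+o(1))[F]$ and a second moment of
at most $(1+o(1))[F]^2+CK^{16}b[F]\sup w$. Chebyshev's inequality completes the
proof. $\Box$

\section{Weak interaction}
\label{weak}

In Sec.~\ref{nf}, we bring $H$ to diagonal form. Times below and above $1/\kappa$
are then treated in Secs.~\ref{short} and~\ref{long}. Since $\kappa$ is
exponentially small, a finite order of perturbation theory suffices.

\subsection{Normal form}
\label{nf}

We fix an order $q$, to be chosen below. Let $\Omega$ be the event that the
bounds on $\ve_j$ and on the elements of $V$ in Sec.~\ref{model} hold, and that
\begin{equation}
\Big|\sum_jk_j\ve_j\Big|\ge l^{-C}
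\label{nonres}
\end{equation}
for all non--zero integer vectors with $\sum_j|k_j|\le4q$. There are polynomially
many such vectors, and the conditional densities are bounded by $v$. For $C$
large enough, the probability of $\Omega$ therefore tends to one.

On $\Omega$, we perform a Schrieffer--Wolff transformation \cite{SW} with
$X=\sum_{s=1}^q\kappa^sX_s$. Let $H_0$ be the one--body part of $H$. The
coefficient of $\kappa^s$ in $e^XHe^{-X}$ is $[X_s,H_0]+W_s$, where $W_1=V$ and
$W_s$ is built from commutators of $H_0$, $V$ and $X_1,\ldots,X_{s-1}$. Consider
a normal--ordered monomial in $W_s$ which fills the set of levels $A$ and empties
the set $B$. If $A=B$, it is proportional to $n_A=\prod_{j\in A}n_j$, and we keep
it. If $A\ne B$, we cancel it by including it in $X_s$, divided by
$\ve_A-\ve_B$. This makes $X_s$ anti--Hermitean.

By induction and Eq.~(\ref{nonres}), $W_s$ and $X_s$ have degree at most $4s$ in
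the Fermi operators. Their coefficients are polynomials of degree $s$ in the
elements of $V$, with coefficients bounded by $l^C$. By Taylor's theorem, the
remainder has norm at most $d=\kappa^{q+1}l^C$. Up to errors of at most $d$, the
eigenvalues of $H$ are therefore
\begin{equation}
\tilde E_S=\ve_S+\kappa\sum_{j<k}J_{jk}\,n_jn_k+\sum_{|A|\le2q}c_A\,n_A ,
\label{Etilde}
\end{equation}
where $n_j=1$ for $j\in S$ and $n_j=0$ otherwise. The $c_A$ are real polynomials
in the $J_{jk}$. They and their first derivatives are bounded by $\kappa^2l^C$,
also for complex $|J_{jk}|\le3l$.

Let $\tilde Z(t)=\sum_Se^{it\tilde E_S}$. Then
$|Z-\tilde Z|\le N\min(2,d|t|)$. By Eq.~(\ref{Q}), replacing $Z$ by $\tilde Z$
changes $\sqrt Q$ by at most $CN\sqrt d$. We choose $q$ so large that
$N^2d\le e^{-(\tau+\gamma)l}$. This is exponentially smaller than both $Q_P$ and
$e^{l\sigma(\tau,\gamma)}$. From now on, we may thus calculate $Q$ with
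$\tilde Z$.

For $\kappa=0$, we put $\tilde Z=Z$, let $\Omega$ be the event
$\max_j|\ve_j|\le l^{C_0}$, and set the times $T_\pm$ defined below equal to
infinity.

\subsection{Short times}
\label{short}

We expand $\exp(it(\tilde E_S-\ve_S))$ in its power series. A term of order $s$
is a sum of at most $l^{Cs}$ monomials $n_A$ with $|A|\le Cs$. Their coefficients
are bounded by $(|t|\kappa l^C)^s/s!$. The second bound in Eq.~(\ref{major})
gives, on $\Omega$,
\begin{equation}
|\tilde Z(t)-Z_0(t\ve)|\le\big(e^{|t|/T_-}-1\big)M(t\ve) ,\qquad
T_-=l^{-C}/\kappa .
\end{equation}
With the definition (\ref{Y}), this yields
\begin{equation}
|\tilde Z(t)|\le3M(t\ve)\quad\text{for }|t|\le T_- ,\qquad\qquad
|\tilde Z(t)|\ge Y(t\ve)\quad\text{for }|t|\le T_-/2K .
\label{early}
\end{equation}

We also need the mean square up to the somewhat longer time $T_+=4l/\kappa$. For
this purpose, we expand only the last term of Eq.~(\ref{Etilde}). This produces
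the sums
\begin{equation}
\sum_{S\supset A}\exp\Big(it\ve_S+it\kappa\sum_{j<k}J_{jk}n_jn_k\Big) .
\end{equation}
At fixed $J$, each of them is a function of the phases $t\ve$ whose squared norm
on the torus is at most $N$, by Parseval's identity. On $\Omega$, the
coefficients are majorized by non--random numbers whose sum is
$\exp(|t|\kappa^2l^C)=1+o(1)$. Minkowski's inequality and Eq.~(\ref{onetime})
give, uniformly for $T_0\le|t|\le T_+$,
\begin{equation}
\overline{1_\Omega\,|\tilde Z(t)|^2}\le(1+o(1))\,N\,(1+2\pi v/|t|)^l .
\label{meansq}
\end{equation}

\subsection{Long times}
\label{long}

\noindent{\bf Lemma 4.} {\it Let $\kappa>0$. The bound (\ref{meansq}) also holds
for $|t|\ge T_+$. If $w$ is a probability density supported in $|t|\ge T_+$, and
if $T_+\sup w\to0$, then $\int w(t)|\tilde Z(t)|^2dt\,/N\to1$ in probability.}

\medskip
{\it Proof.} For $S_1\ne S_2$, let $D_{12}$ be the vector whose component $(j,k)$
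is the difference of the values of $n_jn_k$ in $S_1$ and $S_2$. Its components
are $0$ or $\pm1$. The pairs with component $+1$ are those contained in $S_1$ but
not in $S_2$. Their union is $S_1$, since $m\ge2$. Hence $D_{12}$ determines
$S_1$ and, likewise, $S_2$. In particular, $D_{34}$ is parallel to $D_{12}$ only
if $(S_3,S_4)$ equals $(S_1,S_2)$ or $(S_2,S_1)$.

Consider the phase
$\varphi=t(\tilde E_{S_1}-\tilde E_{S_2})-t'(\tilde E_{S_3}-\tilde E_{S_4})$. If
the two vectors are not parallel, we put $U=\max(|t|,|t'|)$. They then have a
non--zero integer $2\times2$ minor, so that some component of
$tD_{12}-t'D_{34}$ has modulus at least $U/2$. If they are parallel, then
$\varphi=(t\mp t')(\tilde E_{S_1}-\tilde E_{S_2})$, and the same statement holds
with $U=|t\mp t'|$.

Let $x$ be the variable $J_{jk}$ belonging to that component, and keep all other
variables fixed. On the rectangle $|{\rm Re}\,x|\le2l$, $|{\rm Im}\,x|\le l$, the
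derivative $d\varphi/dx$ consists of a real constant of modulus at least
$\kappa U/2$ and a term $O(\kappa^2l^CU)$. For $U\ge T_+$, its real part has a
fixed sign, say positive, and is at least $l$. Thus,
$|e^{i\varphi}|\le e^{-l\,{\rm Im}\,x}$ on the upper half of the rectangle. We
move the Gaussian integral over $[-2l,2l]$ to the other three sides of this half.
The top side contributes at most $Ce^{-l^2+l^2/2}$, and the vertical sides at
most $Cle^{-2l^2}$. Therefore,
\begin{equation}
\big|\,\overline{1_\Omega\,e^{i\varphi}}\,\big|\le Ce^{-l^2/2}
\qquad\text{for }U\ge T_+ .
\label{osc}
\end{equation}

Now $|\tilde Z(t)|^2-N=\sum_{S_1\ne S_2}e^{it(\tilde E_{S_1}-\tilde E_{S_2})}$.
Equation~(\ref{osc}) with $t'=0$ proves the first claim. In the square of the
time integral, Eq.~(\ref{osc}) applies to all terms except the parallel ones with
$|t\mp t'|<T_+$. This gives
\begin{equation}
\overline{1_\Omega\Big(\int w\,(|\tilde Z|^2-N)\,dt\Big)^2}
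\le4N^2\,T_+\sup w+CN^4e^{-l^2/2}=o(N^2) ,
\end{equation}
and the second claim follows. $\Box$

\section{Proof of the theorems}
\label{proofs}

We derive the upper bounds in Sec.~\ref{upper} and the matching lower bounds in
Secs.~\ref{pois} and~\ref{rigid}. Theorem~2 is proved in Sec.~\ref{stair}.
Statements about a single realization are understood to hold with probability
tending to one.

\subsection{Upper bounds}
\label{upper}

We insert the bound (\ref{meansq}), now valid for all $|t|\ge T_0$, into
Eq.~(\ref{ratio}). The times below $\max(2T_0,l^2v)$ contribute at most
$\delta e^{o(l)}$, which tends to zero. Hence,
\begin{equation}
\overline{1_\Omega\,Q}\le(1+o(1))\,Q_P .
\label{ann}
\end{equation}
For $\kappa=0$, we use both sides of Eq.~(\ref{onetime}) with $F=|Z_0|^2$ and
$[F]=N$ instead. This proves part (c).

For part (a), we put $\omega(t)=\min(\delta,1/|t|)$ and note that
$Q\le C\int_{|t|\ge T_0}\omega^2|\tilde Z|^2dt$. By Eq.~(\ref{meansq}) and
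Markov's inequality, the times $|t|\ge T_-$ contribute at most
$Ne^{o(l)}\min(\delta,1/T_-)$. This has the exponent $h-\max(\tau,\gamma)$.

For the earlier times, we use a fractional moment, in the manner of Gallager's
random coding bound \cite{Gal}. Fix $1<p\le2$ and put $g(t)=\omega(t)M(t\ve)$ for
$|t|\ge T_0$. On $\Omega$, Eq.~(\ref{major}) gives $|d\ln g/dt|\le l^C$, so that
$\sup g^p\le l^C\int g^p\,dt$. Consequently,
\begin{equation}
\int g^2\,dt\le l^C\Big(\int g^p\,dt\Big)^{2/p} ,\qquad
\overline{\int g^p\,dt}\le e^{l\lambda(p)+o(l)}\,\delta^{p-1} ,
\end{equation}
where the second bound follows from Eq.~(\ref{onetime}). By Eq.~(\ref{early}) and
Markov's inequality, the times $|t|\le T_-$ contribute with an exponent of at
most $2(\lambda(p)+\tau)/p-2\tau$. The infimum over $p$ is $\sigma_0(\tau)$. This
proves the upper bound in Eq.~(\ref{main}).

\subsection{The Poisson regime}
\label{pois}

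Because of Eq.~(\ref{ann}), part (b) follows once we show that
$Q/Q_P\ge1-o(1)$. There are two cases.

(i) $\tau>\gamma$. The restriction of $w_\delta$ to $|t|\ge T_+$ has mass
$1-O(\delta T_+)$, and $T_+\sup w_\delta\le C\delta T_+\to0$. Lemma~4 applies to
the normalized restriction and gives the claim.

(ii) $\tau_2<\tau<\gamma$. We take $p=2$ and $F=Y^21_{\cal A}$. By Lemma~2,
$[F]=(1-o(1))N$. Moreover, $F$ is bounded by
$b=e^{2l(\lambda'(2)+a)}=Ne^{l(\tau_2+2a+o(1))}$. For small $a$, the restriction
of $w_\delta$ to $K^{10}\le|t|\le T_-/2K$ has mass $1-o(1)$, and
\begin{equation}
K^{16}\,b\,\sup w_\delta/[F]\le e^{l(\tau_2-\tau+18a+o(1))}\to0 .
\end{equation}
Lemma~3 applies. By Eq.~(\ref{early}), $|\tilde Z(t)|^2\ge F(t\ve)$ at these
times, and the claim follows.

\subsection{The rigid regime}
\label{rigid}

It remains to prove the lower bound in Eq.~(\ref{main}). Suppose first that
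$\gamma<\infty$. We put $T=l\max(T_+,1/\delta)$ and apply Lemma~4 to the uniform
density on the set ${\cal T}(T)$ of Eq.~(\ref{calT}). This gives
$Q\ge cN/(T\sqrt l)$, which has the exponent $h-\max(\tau,\gamma)$.

We may therefore assume that $\sigma_0(\tau)>h-\max(\tau,\gamma)$, which is
always true for $\gamma=\infty$. If $\tau>\tau_2$, this assumption means
$\tau<\gamma$, and part (b) gives the result. If $\tau\le\tau_2$, we choose
$p_*\in[1,2]$ with $\tau_{p_*}=\max(\tau,\tau_1)$. By Eq.~(\ref{sigma0}),
\begin{equation}
\sigma_0(\tau)=2\lambda'(p_*)-2\tau_{p_*}=\sigma_0(\tau_{p_*})\le h-\tau_{p_*} .
\end{equation}
Our assumption thus implies $\tau_{p_*}<\gamma$.

We take $p$ slightly larger than $p_*$ and $a$ small, and we put
$T=e^{l(\tau_p+20a)}$. Then $T\delta\to\infty$ and
$K^{10}\le T\le T_-/4K$. We apply Lemma~3 with $F=1_{\cal A}$ and the uniform
density on ${\cal T}(T)$. Its hypothesis holds since, by Lemma~2,
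\begin{equation}
K^{16}/(T\,[1_{\cal A}])\le Ce^{-al} .
\end{equation}
The times $t\in{\cal T}(T)$ with $t\ve\in{\cal A}$ therefore have measure at
least $T[1_{\cal A}]/4\ge1$. At each of them, Eq.~(\ref{early}) gives
\begin{equation}
\frac{|\tilde Z(t)|}{t}\ge\frac12\,e^{l(\lambda'(p)-\tau_p-21a)} .
\label{peak}
\end{equation}
Keeping only these times in Eq.~(\ref{Q}), we obtain the lower bound
$2\lambda'(p)-2\tau_p-42a$ for the exponent of $Q$. As $a\to0$ and $p\to p_*$, it
tends to $\sigma_0(\tau)$. This completes the proof of Theorem~1. $\Box$

\subsection{The staircase function}
\label{stair}

For the upper bound in Theorem~2, we use Esseen's inequality \cite{Pet}. It
applies to a bounded non--decreasing function $\eta$ and a differentiable
function $\xi$ of bounded variation with the same limits at $\pm\infty$. With
hats denoting Fourier--Stieltjes transforms, it states that for every $T>0$
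\begin{equation}
\sup|\eta-\xi|\le C\int_{-T}^T\frac{|\hat\eta(t)-\hat\xi(t)|}{|t|}\,dt
+\frac CT\sup|\xi'| .
\end{equation}
Equation~(\ref{smooth}) implies $|\xi'|\le NT_0$. We choose $T=NT_0$ and use
Eq.~(\ref{onetime}) together with Lemma~1 for $p=1$. This yields
\begin{equation}
\overline{\sup|\fl|}\le C+C\int_{T_0}^{NT_0}\overline{|Z(t)|}\,\frac{dt}t
\le e^{l\lambda(1)+o(l)} .
\end{equation}
In the last step, we have used $\lambda(1)\ge0$, which follows from
$\|Z_0\|_1\ge1$. Markov's inequality gives the upper bound.

For the lower bound, we take a time $t$ satisfying Eq.~(\ref{peak}) with $p$
close to $p_*=1$. On $\Omega$, the spectrum lies in $[-R,R]$ with $R=l^{C_0+1}$.
Let $\psi$ be smooth, compactly supported and equal to one on $[-1,1]$, and put
$u(E)=e^{itE}\psi(E/R)$. Then $\int u\,d\eta=Z(t)$. The transform of $d\xi$
vanishes beyond $2T_0$, and that of $\psi$ decays faster than any power. Since
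$t$ is exponentially large, $\int u\,d\xi=o(1)$. An integration by parts now
gives
\begin{equation}
|Z(t)|-o(1)\le\sup|\fl|\int|u'|\,dE\le CtR\,\sup|\fl| .
\end{equation}
As $a\to0$ and $p\to1$, the exponent in Eq.~(\ref{peak}) tends to
$\lambda'(1)-\tau_1=\lambda(1)$. This proves Theorem~2. $\Box$

\section{Summary}
\label{sum}

At finite filling and exponentially weak coupling, the long--range fluctuations
of a single embedded spectrum are described by Eq.~(\ref{main}). The exponent
depends on the filling, the window and the coupling. It does not depend on
whether the single--particle levels obey Poisson or Wigner--Dyson statistics. For
free particles, the saturation value is the square of the mean of $|Z|$ rather
than the mean of $|Z|^2$. This difference is the reason why the ensemble average
misses the rigidity of the individual spectrum.

The results have definite limits. They concern two--level observables, averaged
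over the entire spectrum at fixed energy width. In the rigid regime, we obtain
exponents but neither prefactors nor limiting distributions. Most importantly,
the coupling must be exponentially small in $l$, although the rate may be
arbitrarily small. The emergence of Wigner--Dyson statistics at strong coupling
and finite filling, and the saturation in that regime, are not established here.

\end{document}
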